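\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathscr C}
\newcommand{\Cyl}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Log}{Log}
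\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The Nitsche--Gr\"otzsch bound for arithmetic means]{Harmonic mappings of an annulus and the Nitsche--Gr\"otzsch bound for arithmetic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a harmonic mapping of an annulus take the inner circle homeomorphically onto the unit circle, with distortion at most $K$ there. Iwaniec, Kovalev and Onninen found the least possible quadratic mean of its modulus on the outer circle. We prove the same bound for the arithmetic mean, and show that for $K>1$ it fails for every mean of order $p<1$. Our estimate involves only the geometric mean of the distortion, and it has a sharp form in every positive degree. For mappings with nonnegative Jacobian we also remove all assumptions on the shape of the inner boundary of the image. As a consequence, the modulus of a doubly connected minimal surface is controlled by the average distance of its outer boundary from an axis.
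\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: how small can the average radius be?}

A harmonic mapping of an annulus that winds around the unit disk and starts by moving away from it has to reach a definite size. Sharp forms of this principle are known when size is measured by the maximum of the modulus, or by its quadratic mean, to which Fourier series apply. In this paper we determine exactly which integral means obey the sharp bound. The method is a duality argument, in which the given mapping is paired with a second harmonic mapping that collapses one boundary circle to a point. The main results are Theorems~\ref{main} and~\ref{shape}; the examples in Section~\ref{secex} show where they stop.

\subsection{Notation}
We write $A(1,R)=\{1<\abs z<R\}$, denote the closure of this annulus by $A[1,R]$, and put $\T_\rho=\{\abs z=\rho\}$, $\T=\T_1$. Polar coordinates are $z=\rho e^{i\theta}$, and $\dashint$ is the integral mean. For a mapping $h$ into $\C$,
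\[
\norm{Dh}=\abs{h_z}+\abs{h_{\bar z}},\qquad J_h=\abs{h_z}^2-\abs{h_{\bar z}}^2 .
\]
Where $J_h>0$, the \emph{distortion} of $h$ is $K_h=\norm{Dh}^2/J_h$. If $h$ is harmonic, $J_h\ge0$, and the image of $h$ does not lie on a line, then
\begin{equation}\label{belt}
h_{\bar z}=\overline{\omega\,h_z},\qquad \omega\text{ holomorphic},\quad \abs\omega<1,
\end{equation}
and $K_h=(1+\abs\omega)/(1-\abs\omega)$ makes sense everywhere.

\subsection{The Nitsche Bound (1962)}
Nitsche~\cite{Ni} conjectured that a harmonic homeomorphism of $A(1,R)$ onto $A(1,R_*)$ can exist only if
\begin{equation}\label{nitsche}
R_*\ge\frac12\Big(R+\frac1R\Big).
\end{equation}
Partial results were obtained by Lyzzaik~\cite{Ly}, Weitsman~\cite{We} and Kalaj~\cite{Ka}. The conjecture was settled by Iwaniec, Kovalev and Onninen~\cite{IKO1,IKO2} through a study of the quadratic means of $h$. Recently Deng, Li, Liu and Ma~\cite{DLLM} found a different proof, valid in all dimensions. In the plane it gives~\eqref{nitsche} for bounded harmonic mappings of any nonzero degree such that $\abs h\ge1$ and $\abs h$ tends to $1$ and $R_*$ at the two boundary circles. It also settles a conjecture from~\cite{IKO2} on mappings of nonzero winding number. That method estimates the supremum of $\abs h$, with the constant that belongs to degree one.

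\subsection{The Nitsche--Gr\"otzsch Bound (2009)}
Bounded distortion forces faster growth than~\eqref{nitsche}. The precise statement is the principal result of~\cite{IKO3}.

\begin{theorem}[{\cite[Theorem 1.9]{IKO3}}]\label{iko}
Suppose $h\in\CC^1(A[1,R])$ is harmonic in $A(1,R)$, restricts to an orientation preserving homeomorphism of $\T$, and satisfies
\begin{equation}\label{dist}
\norm{Dh}^2\le K J_h\quad\text{on }\T
\end{equation}
for some $1\le K<\infty$. Then
\begin{equation}\label{ikobound}
\Big(\dashint_{\T_R}\abs h^2\Big)^{1/2}\ge\frac{K+1}{2K}\,R+\frac{K-1}{2K}\,\frac1R .
\end{equation}
\end{theorem}

A companion upper bound, conjectured in~\cite{IKO3}, has been disproved by Kalaj, Liu and Zhu~\cite{KLZ}. We are not aware of an earlier sharp version of~\eqref{nitsche} or~\eqref{ikobound}, outside the holomorphic case, for a mean of order less than $2$.

\subsection{Arithmetic means}
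We first describe the boundary behavior that we allow.

\begin{definition}
Let $n\ge1$ be an integer. A mapping $h\in\CC^1(A[1,R])$, harmonic in $A(1,R)$, is \emph{admissible of degree $n$} if
\begin{itemize}
\item $h(e^{i\theta})=e^{i\varphi(\theta)}$, where $\varphi'\ge0$ and $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi n$;
\item $\abs h_\rho\ge0$ on $\T$.
\end{itemize}
Its \emph{mean initial speed} is the geometric mean of $\abs h_\rho/\abs{h_\theta}$ over the image circle,
\begin{equation}\label{speed}
\upsilon(h)=\exp\Big(\frac1{2\pi n}\int_0^{2\pi}\varphi'(\theta)\,\log\frac{\abs h_\rho(e^{i\theta})}{\varphi'(\theta)}\dd\theta\Big)\in[0,\infty).
\end{equation}
The integrand is taken to be zero where $\varphi'=0$.
\end{definition}

\begin{theorem}\label{main}
Let $h$ be admissible of degree $n$, and let $\upsilon=\upsilon(h)$. Then
\begin{equation}\label{mainbound}
\dashint_{\T_R}\abs h\ \ge\ \frac{1+\upsilon}{2}\,R^n+\frac{1-\upsilon}{2}\,\frac1{R^n}.
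\end{equation}
Equality holds if and only if $h$ is a unimodular constant multiple of
\[
\frac{1+\upsilon}{2}\,z^n+\frac{1-\upsilon}{2}\,\frac1{\bar z^{\,n}} .
\]
\end{theorem}

To compare this with Theorem~\ref{iko}, note that $J_h=\varphi'\abs h_\rho$ and $\norm{Dh}\ge\abs{\varphi'}$ on $\T$. Thus~\eqref{dist} and $\varphi'\ge0$ imply $\abs h_\rho\ge\varphi'/K$; at the zeros of $\varphi'$ they force $Dh=0$. Hence the mappings of Theorem~\ref{iko} are admissible of degree $1$, with $\upsilon\ge1/K$. More generally, an admissible mapping has $\upsilon\ge1/K_\circ$, where $K_\circ$ is the geometric mean of $K_h$ with respect to $\mathrm d\varphi/2\pi n$, so the distortion need not be bounded. H\"older's inequality and Example~\ref{exp} now give the full range of exponents.

\begin{corollary}\label{range}
Let $1<K<\infty$, $R>1$ and $p>0$. The inequality
\[
\Big(\dashint_{\T_R}\abs h^p\Big)^{1/p}\ge\frac{K+1}{2K}\,R+\frac{K-1}{2K}\,\frac1R
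\]
holds for all mappings in Theorem~\ref{iko} if and only if $p\ge1$.
\end{corollary}

The geometric mean in~\eqref{speed} is also optimal: Theorem~\ref{main} becomes false if it is replaced by a power mean of any positive order (Example~\ref{exq}).

There remains the requirement that $h(\T)$ be a circle. As long as the Jacobian is controlled only on $\T$, the circle cannot be replaced by a Jordan curve surrounding it (Example~\ref{excurve}). If the Jacobian is nonnegative throughout, then neither the shape of the image nor boundary regularity plays a role.

\begin{theorem}\label{shape}
Let $h$ be harmonic in $A(1,R)$, with $\abs h>1$ and $J_h\ge0$. Suppose that $h(\T_\rho)$ winds $n\ge1$ times around the origin, and put $K=\limsup_{\abs z\to1}K_h(z)\in[1,\infty]$. Then
\begin{equation}\label{shapebound}
\dashint_{\T_\rho}\abs h\ \ge\ \frac12\Big(1+\frac1K\Big)\rho^n+\frac12\Big(1-\frac1K\Big)\frac1{\rho^n},\qquad 1<\rho<R .
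\end{equation}
\end{theorem}

The extremal mappings of Theorem~\ref{main} with $\upsilon=1/K$ give equality. The case $n=1$, with the mean replaced by the supremum, already contains the injective part of~\cite[Conjecture 1.11]{IKO3}, because a harmonic homeomorphism has nonvanishing Jacobian by Lewy's theorem~\cite[p.~20]{Du}.

\begin{remark}
If $\abs h=1$ and $\abs h_\rho\ge0$ on $\T$, then~\eqref{dist} implies $\varphi'\ge0$. So for bounded distortion the monotonicity of $\varphi$ in Theorem~\ref{main} is automatic. We do not know whether~\eqref{mainbound}, with $\upsilon=0$, persists for nonmonotone $\varphi$. The supremum bound of~\cite{DLLM} needs no monotonicity.
\end{remark}

\subsection{Cylindrical coordinates}
In the examples and proofs we put $z=e^\zeta$, $\zeta=t+i\theta$, $T=\log R$, and work on the cylinder $\Cyl=[0,T]\times(\R/2\pi\Z)$. The mean of $f$ in $\theta$ is written $\av f$, and $\Var f=\av{\abs{f-\av f}^2}$. The right side of~\eqref{mainbound} becomes $\cosh nT+\upsilon\sinh nT$.

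Let $g$ be harmonic with $g(0,\cdot)=0$ and $g(T,\cdot)=f=\sum f_je^{ij\theta}$. Then $g_t(0,\cdot)=Sf$, and $g_t(T,\cdot)=Lf$ when $\sum\abs{jf_j}<\infty$, where
\begin{equation}\label{mult}
Sf=\sum_j s_jf_je^{ij\theta},\quad s_j=\frac j{\sinh jT};\qquad Lf=\sum_j j\coth (jT)\,f_je^{ij\theta}.
\end{equation}
Both multipliers equal $1/T$ at $j=0$.

Equation~\eqref{belt} keeps its form in the variable $\zeta$, with the same $\abs\omega$. We shall use the \emph{argument principle} for its solutions~\cite{DHL}. If a nonconstant harmonic solution in $t_0<t<t_1$ is continuous up to the two boundary circles and does not vanish on them, then its winding number on $t=t_1$ minus its winding number on $t=t_0$ is the number of its zeros, each counted with a positive multiplicity.

\section{Minimal Surfaces}

Let $(h,w)\colon A[1,R]\to\C\times\R$ be a $\CC^1$ conformal immersion that parametrizes a minimal surface $\Sigma$. Then $h$ is harmonic, $\Mod\Sigma=\log R$, and the vertical component of the unit normal is
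\[
N_3=\frac{\abs{h_z}-\abs{h_{\bar z}}}{\abs{h_z}+\abs{h_{\bar z}}}=\frac{J_h}{\norm{Dh}^2},
\]
see~\cite[Section 2]{IKO3}. The number $\varrho=\dashint_{\T_R}\abs h$ is the average distance of the outer boundary of $\Sigma$ from the vertical axis, taken in the conformal parameter.

\begin{corollary}
Suppose that $N_3\ge1/K>0$ on $\T$, that $h(\T)$ winds $n\ge1$ times around the origin, and that one of the following holds:
\begin{itemize}
\item $\abs h=1$ on $\T$, and $\arg h(e^{i\theta})$ is nondecreasing;
\item $\abs h>1$ and $N_3\ge0$ in $A(1,R)$.
\end{itemize}
Then
\[
\Mod\Sigma\le\frac1n\log\frac{K\varrho+\sqrt{K^2\varrho^2-K^2+1}}{K+1}.
\]
\end{corollary}

\begin{proof}
The slope condition gives~\eqref{dist}. Theorem~\ref{main} in the first case, and Theorem~\ref{shape} in the second, yield $(K+1)R^{2n}-2K\varrho R^n+K-1\le0$. Hence $R^n$ does not exceed the larger root of the corresponding quadratic equation.
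\end{proof}

Equality holds for the $n$-fold cover of a piece of catenoid, given by the extremal mapping $h$ with $\upsilon=1/K$ and $w=n\sqrt{1-K^{-2}}\log\abs z$. Theorem 3.5 of~\cite{IKO3} corresponds to the first case with $n=1$, and has the radius of a cylinder enclosing $\Sigma$ in place of $\varrho$.

\section{Three Examples}\label{secex}

Let $\Delta_K$ be the closed disk with diameter $[1/K,K]$. If $h_t=-i\gamma h_\theta$ and $h_\theta\ne0$ at some point, then $2\abs{h_\zeta}=\abs{\gamma+1}\abs{h_\theta}$ and $2\abs{h_{\bar\zeta}}=\abs{\gamma-1}\abs{h_\theta}$. So $\norm{Dh}^2\le KJ_h$ holds at that point exactly when $\gamma\in\Delta_K$.

The first example uses rapid oscillations on the outer circle, which are almost invisible on the inner one. The same effect, with angular instead of radial oscillations, is exploited in~\cite{KLZ}.

\begin{example}[Exponents below $1$]\label{exp}
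Fix $1<K<\infty$, $T>0$ and $0<p<1$. For a large integer $m$ let
\[
h=\Big[\cosh t+\Big(\frac1K+\frac1{m^5}\Big)\sinh t\Big]e^{i\theta}+\frac1{m^2}\sum_{j=1\pm m}\frac{\sinh jt}{\sinh jT}\,e^{ij\theta}.
\]
On $t=0$ we have $h=e^{i\theta}$ and $\gamma=1/K+m^{-5}+O(e^{-mT})\in\Delta_K$, so the hypotheses of Theorem~\ref{iko} hold. Put $c=\cosh T+K^{-1}\sinh T$. On $t=T$ we have $\abs h=c+m^{-5}\sinh T+2m^{-2}\cos m\theta$, and Taylor's formula gives
\[
\av{\abs h^p}^{1/p}=c-\frac{1-p}{c}\,m^{-4}+O(m^{-5})<c .
\]
These mappings are even $K$-quasiconformal diffeomorphisms. Indeed, they converge in $\CC^1(\Cyl)$ to an embedding whose distortion on $t=T$ is less than $K$, and the maximum principle applies to $\omega$.
\end{example}

\begin{example}[Power means of the speed]\label{exq}
Given $q>0$, consider in place of $\upsilon$ the quantity $\upsilon_q=\av{(\abs h_t/\varphi')^q\,\varphi'/n}^{1/q}$, computed on $t=0$. Choose $T$ with $q\cosh^2T>1$, and let $B=1+\beta(\cosh T\cos\theta-i\sinh T\sin\theta)$. We fix $\beta\in(0,1)$ so small that $\re B>0$ and
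\[
\av{\abs B^q}=1+\frac{q\beta^2}{4}(q\cosh^2T-1)+O(\beta^3)>1 .
\]
By~\eqref{mult},
\[
S\big[(1+\beta\cos\theta)e^{in\theta}\big]=s_nB_ne^{in\theta},\qquad
B_n=1+\frac\beta{2s_n}\big(s_{n+1}e^{i\theta}+s_{n-1}e^{-i\theta}\big),
\]
and $B_n\to B$ in $\CC^1$ as $n\to\infty$. Put $\varphi=n\theta+\Arg B_n$. Since $\varphi'/n\to1$ uniformly, we can fix $n$ so that $\varphi'>0$ and $c:=\av{\abs{B_n}^q(\varphi'/n)^{1-q}}^{1/q}>1$.

Let $h$ be harmonic with boundary values $e^{i\varphi}$ on $t=0$ and $\lambda(1+\beta\cos\theta)e^{in\theta}$ on $t=T$. As $\lambda\to+\infty$ we have $\abs h_t=\lambda s_n\abs{B_n}+O(1)$ on $t=0$. For large $\lambda$, therefore, $h$ is admissible and
\[
\upsilon_q\sinh nT=(c+o(1))\lambda>\lambda=\av{\abs{h(T,\cdot)}}.
\]
Thus~\eqref{mainbound} fails with $\upsilon_q$. Note that the degree and the speed are large here.
\end{example}

\begin{example}[A noncircular inner curve]\label{excurve}
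Fix $1<K<\infty$ and let $a=(K-1/K)/2$ be the radius of $\Delta_K$. For a large integer $m$ put
\[
F=\Big(1+\frac{1-\cos m\theta}{m}\Big)e^{i\theta},\qquad \gamma=\frac1K+\frac a{16}-\frac{ia}4\sin m\theta,\qquad T=\frac{32}{am}.
\]
Then $F$ parametrizes a starlike Jordan curve with $\abs F\ge1$, and $\gamma\in\Delta_K$. Let $h$ be the harmonic function with $h=F$ and $h_t=-i\gamma F'$ on $t=0$. It satisfies~\eqref{dist}, and it is a sum of five modes $(c_j\cosh jt+c_j'j^{-1}\sinh jt)e^{ij\theta}$ with $j=1,\,1\pm m,\,1\pm2m$. For $j\ne1$ we have $c_j=O(1/m)$, $c_j'=O(1)$ and $jT=O(1)$, while
\[
c_1=1+\frac1m,\qquad c_1'=\av{\gamma\,(1-i\sin m\theta)}+O(1/m)=\frac1K-\frac a{16}+O(1/m).
\]
Hence on $t=T$ we have $e^{-i\theta}h=1+O(1/m)$, and so $\abs h=\re(e^{-i\theta}h)+O(m^{-2})$. It follows that
\[
\av{\abs{h(T,\cdot)}}=1+\frac TK-\frac1m+O(m^{-2})<\cosh T+\frac1K\sinh T .
\]
\end{example}

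\section{Proof of Theorem~\ref{main}}

We shall pair $h$, on the inner circle, with a vector field that points in the direction of $h$. A pairing of this kind is the starting point of~\cite{DLLM}. There the field is weighted by arc length on the image circle, and the field it induces on the other boundary circle is estimated in $L^1$, which leads to a bound for $\sup\abs h$. For the arithmetic mean the induced field has to be controlled pointwise. We therefore choose the weight so that this field has constant length.

Call $\varphi\in\CC^\infty(\R)$ a \emph{regular phase} if $\varphi'>0$ and $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi n$.

\begin{definition}
A \emph{test mapping} for a regular phase $\varphi$ is a function $g\in\CC^1(\Cyl)$, harmonic in the interior, such that
\[
g(0,\theta)=0,\qquad \abs{g_t(0,\theta)}=1,\qquad g(T,\theta)=\nu(\theta)e^{i\varphi(\theta)}\quad\text{with }\nu>0 .
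\]
\end{definition}

For $\varphi=n\theta$ we may take $g=n^{-1}\sinh (nt)\,e^{in\theta}$. The theorem rests on two facts: test mappings always exist, and this particular one is extremal among them.

\begin{proposition}\label{exist}
Every regular phase has a test mapping.
\end{proposition}

\begin{proposition}\label{est}
Every test mapping satisfies
\begin{align}
\exp\av{\frac{\varphi'}n\log(n\nu)}&\ge\sinh nT,\label{est1}\\
\av{\abs g_t(T,\cdot)}&\ge\cosh nT+\frac{T^2}{T+2}\Var(\varphi-n\theta).\label{est2}
\end{align}
\end{proposition}

Both are proved in Section~\ref{secprop}. From them we deduce the following stronger form of~\eqref{mainbound}:
\begin{equation}\label{stable}
\av{\abs{h(T,\cdot)}}\ge\cosh nT+\upsilon(h)\sinh nT+\frac{T^2}{T+2}\Var(\varphi-n\theta).
\end{equation}
Throughout this section $F=e^{i\varphi}$ and $b=\abs h_t(0,\cdot)=\re(\bar Fh_t(0,\cdot))\ge0$.

\medskip
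{\bf Case 1.} \emph{The phase $\varphi$ is regular.} Take a test mapping $g$ and put $G(t,\theta)=g(T-t,\theta)$. By Green's formula, $\re\av{h_t\bar G-h\bar G_t}$ does not depend on $t$. Comparing $t=T$ with $t=0$ we obtain
\begin{equation}\label{green}
\re\av{h(T,\cdot)\,\overline{g_t(0,\cdot)}}=\av{\nu b}+\av{\abs g_t(T,\cdot)} .
\end{equation}
The left side is at most $\av{\abs{h(T,\cdot)}}$. Jensen's inequality for the probability density $\varphi'/n$, together with~\eqref{est1}, gives
\[
\av{\nu b}=\av{\frac{\varphi'}n\cdot n\nu\cdot\frac b{\varphi'}}\ge\upsilon(h)\sinh nT .
\]
Adding~\eqref{est2} yields~\eqref{stable}.

\medskip
{\bf Case 2.} \emph{The general case.} Write $h=f+E$, where $f$ and $E$ are harmonic, $f$ vanishes on $t=T$, and $E$ vanishes on $t=0$. By reflection, each of them is smooth up to the circle on which it vanishes. Thus both belong to $\CC^1(\Cyl)$. The Poisson formula for a strip reads
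\[
f(t,\theta)=\int_\R p_t(x)F(\theta+x)\dd x,\qquad
p_t(x)=\frac1{2T}\,\frac{\sin(\pi t/T)}{\cosh(\pi x/T)-\cos(\pi t/T)},
\]
and $\int_\R p_t=1-t/T$. Since $\abs F=1$,
\[
\re\big(\overline{F(\theta)}f(t,\theta)\big)=1-\frac tT-\frac12\int_\R p_t(x)\abs{F(\theta+x)-F(\theta)}^2\dd x .
\]
The quotient $p_t(x)/t$ is dominated by its limit as $t\to0$, which is $k(x)=\frac{\pi}{2T^2}(\cosh(\pi x/T)-1)^{-1}$, and $x^2k(x)$ is integrable. Therefore
\begin{equation}\label{bformula}
b=\re\big(\bar FE_t(0,\cdot)\big)-\Lambda_F,
\end{equation}
where
\[
\Lambda_F(\theta)=\frac1T+\frac12\int_\R k(x)\abs{F(\theta+x)-F(\theta)}^2\dd x\ \ge\ \frac1T.
\]

Choose regular phases $\varphi_j\to\varphi$ in $\CC^1$, for instance convex combinations of $n\theta$ and mollifications of $\varphi$. With $F_j=e^{i\varphi_j}$ we have $\Lambda_{F_j}\to\Lambda_F$ uniformly. Let $f_j$ be harmonic with boundary values $F_j$ on $t=0$ and $0$ on $t=T$. Fix $\varepsilon>0$ and set $h_j=f_j+(1+\varepsilon)E\in\CC^1(\Cyl)$. By~\eqref{bformula}, applied to $h_j$ and to $h$,
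\[
\abs{h_j}_t(0,\cdot)\longrightarrow b+\varepsilon(b+\Lambda_F)\ge b+\varepsilon/T\qquad\text{uniformly}.
\]
So $h_j$ is admissible for large $j$. Since $x\log x$ is continuous on $[0,\infty)$, we may pass to the limit in~\eqref{speed} and get $\lim\upsilon(h_j)\ge\upsilon(h)$. Now apply Case~1 to $h_j$, whose values on $t=T$ are $(1+\varepsilon)h$. Letting $j\to\infty$ and then $\varepsilon\to0$ proves~\eqref{stable}.

\medskip
{\bf Equality.} The mappings named in the theorem clearly give equality in~\eqref{mainbound}. Conversely, if equality holds, then $\varphi-n\theta$ is constant by~\eqref{stable}. After a rotation, $\varphi=n\theta$. With $g=n^{-1}\sinh(nt)e^{in\theta}$, identity~\eqref{green} becomes
\[
\re\av{h(T,\cdot)e^{-in\theta}}=\cosh nT+\av{b/n}\sinh nT .
\]
Here $\upsilon$ is the geometric mean of $b/n$. Equality in~\eqref{mainbound} thus forces $b\equiv n\upsilon$ and $h(T,\theta)=m(\theta)e^{in\theta}$ with $m\ge0$. Since $\Lambda_F$ is now constant, \eqref{bformula} shows that $\re\big(e^{-in\theta}S(me^{in\theta})\big)$ is constant. Its $j$th Fourier coefficient is $\frac12(s_{n+j}+s_{n-j})m_j$, and all multipliers $s_j$ are positive. Hence $m$ is constant, and $h=(\cosh nt+\upsilon\sinh nt)e^{in\theta}$. \qed

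\section{Proof of Theorem~\ref{shape}}

We replace $h$ by an admissible solution of the same equation~\eqref{belt} that is no larger on the outer circle. The ingredients have classical models: harmonic mappings with prescribed $\omega$ were constructed by Hengartner and Schober~\cite{HS}, the argument principle for a difference of solutions is a standard device in uniqueness proofs~\cite{GD}, and our last step is a form of Browder's continuation argument~\cite{Br}.

\begin{proposition}\label{replace}
Let $h$ be harmonic in a neighborhood of $\Cyl$, with $\abs h>1$ and winding number $n\ge1$. Suppose that $h_{\bar\zeta}=\overline{\omega h_\zeta}$ there, with $\omega$ holomorphic and $\abs\omega<1$. Then there is a harmonic mapping $H\in\CC^1(\Cyl)$ of winding number $n$ such that $H_{\bar\zeta}=\overline{\omega H_\zeta}$ and
\[
\abs H\ge1\ \text{ in }\Cyl,\qquad \abs H=1\ \text{ on }t=0,\qquad \abs H\le\abs h\ \text{ on }t=T .
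\]
\end{proposition}

The theorem follows quickly. The mapping $h$ in Theorem~\ref{shape} satisfies~\eqref{belt}, because a curve on a line cannot wind around the origin. Apply the proposition on the annulus $\rho_0\le\abs z\le\rho$, where $1<\rho_0<\rho$, and let $K_0=\max_{\T_{\rho_0}}K_h$. On $t=0$ we have $H=e^{i\varphi}$, $\abs H_t\ge0$, and $(\varphi')^2\le K_0J_H=K_0\varphi'\abs H_t$. Hence $0\le\varphi'\le K_0\abs H_t$. So $H$ is admissible and $\upsilon(H)\ge1/K_0$. With $T=\log(\rho/\rho_0)$, Theorem~\ref{main} gives
\[
\dashint_{\T_\rho}\abs h\ge\av{\abs{H(T,\cdot)}}\ge\cosh nT+\frac1{K_0}\sinh nT .
\]
Letting $\rho_0\to1$ we obtain~\eqref{shapebound}.

\begin{proof}[Proof of Proposition~\ref{replace}]
We regard gradients as complex numbers, $\nabla U=U_t+iU_\theta$. For $H=e^{U+iV}$ the equation $H_{\bar\zeta}=\overline{\omega H_\zeta}$ reads $\nabla U+i\nabla V=\bar\omega e^{-2iV}(\nabla U-i\nabla V)$, that is,
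\begin{equation}\label{system}
\nabla V=i\gamma\nabla U,\qquad \gamma=\frac{1-\bar\omega e^{-2iV}}{1+\bar\omega e^{-2iV}} .
\end{equation}
Whatever the real function $V$ is, $\re\gamma\ge1/K_1$ and $\abs\gamma\le K_1$, where $K_1=\max_\Cyl K_h$. Put $\ell=\log\abs{h(T,\cdot)}$ and $\ell_0=\min\ell>0$.

\medskip
\textsc{Step 1: a compact mapping.} Let $X$ be the Banach space of real continuous functions $u$ on $\Cyl$ with $u(0,0)=0$. Given $(u,\alpha)\in X\times\R$, form $\gamma$ as in~\eqref{system} with $n\theta+u+\alpha$ in place of $V$. By the Lax--Milgram theorem there is a unique $U_0\in W^{1,2}$ such that
\[
\Div(\gamma\nabla U_0)=0,\qquad U_0=0\ \text{ on }t=0,\qquad U_0=\ell\ \text{ on }t=T .
\]
The maximum principle gives $U_0\ge0$. Meyers' theorem~\cite{Me} says that solutions of uniformly elliptic divergence form equations on a smooth bounded domain, with given smooth boundary values, obey a $W^{1,p}$ bound for some $p>2$, where $p$ and the bound depend on the coefficients only through the ellipticity constants. Our equation is conformally invariant, so this applies on $\Cyl$, uniformly in $(u,\alpha)$.

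The field $i\gamma\nabla U_0$ is locally a gradient. Its period around the cylinder is $I=\iint\re(\gamma\nabla U_0\,\overline{\nabla Y})$, for any real $Y\in W^{1,2}$ equal to $0$ on $t=0$ and to $1$ on $t=T$. The choice $Y=\min(U_0/\ell_0,1)$ gives
\[
I=\ell_0\iint_\Cyl\re\gamma\,\abs{\nabla Y}^2\ge\frac{2\pi\ell_0}{K_1T}.
\]
Put $c=2\pi n/I$ and $U=cU_0$, and define $\mathcal F(u,\alpha)\in X$ by
\[
\nabla\big(n\theta+\mathcal F(u,\alpha)\big)=i\gamma\nabla U .
\]
The functions $U$ and $\mathcal F(u,\alpha)$ are bounded in $W^{1,p}$, so they range over relatively compact sets in the uniform norm. By the energy estimate they depend continuously on $(u,\alpha)$ in $W^{1,2}$, and hence also in the uniform norm. They are $2\pi$-periodic in $\alpha$.

Let $\mathcal S=\{(u,\alpha)\colon\mathcal F(u,\alpha)=u\}$. This set is closed and $2\pi$-periodic in $\alpha$, and its part with $0\le\alpha\le2\pi$ is compact. At a point of $\mathcal S$, the functions $U$ and $V=n\theta+u+\alpha$ solve~\eqref{system}. Moreover $u\in W^{1,p}$, so $\gamma$ is H\"older continuous. Then $\nabla U$ is H\"older continuous up to the boundary~\cite[Theorem 8.34]{GT}, and so is $\nabla V$. Thus $H=e^{U+iV}\in\CC^1(\Cyl)$ solves $H_{\bar\zeta}=\overline{\omega H_\zeta}$. Differentiation in the sense of distributions gives $H_{\zeta\bar\zeta}=\bar\omega\,\overline{H_{\zeta\bar\zeta}}$, so $H$ is harmonic. It has winding number $n$ and satisfies $\abs H\ge1$, with $\abs H=1$ on $t=0$ and $\abs H=\abs h^c$ on $t=T$. It remains to find a point of $\mathcal S$ at which $c\le1$.

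\medskip
\textsc{Step 2: an integer invariant.} Suppose there is no such point. Then, for each point of $\mathcal S$, we have $\abs H<\abs h$ on $t=0$ and $\abs H>\abs h$ on $t=T$. So $H-h$ has winding number $n$ on both circles. It solves the same linear equation as $h$, and by the argument principle it has no zeros.

Fix a branch of $\log h$ on the segment $\theta=0$, and consider $q=U+iV-\log h$ on this segment as a function of $t$. We have $\re q(0)<0<\re q(T)$ and $e^q\ne1$. Let $\mathcal L$ be the continuous branch of $\log(1-e^q)$ that takes the principal value at $t=0$. Since $1-e^q=-e^q(1-e^{-q})$,
\[
\mathcal L(T)=q(T)+\Log\big(1-e^{-q(T)}\big)+i\pi N
\]
with an odd integer $N$, which depends continuously on the point of $\mathcal S$. Replacing $\alpha$ by $\alpha+2\pi$ adds $2\pi i$ to $q$, leaves $\mathcal L$ unchanged, and lowers $N$ by $2$. Thus $N+\alpha/\pi$ is periodic in $\alpha$, and hence bounded on $\mathcal S$. Choose $\alpha_0>0$ so that $N<0$ at all points of $\mathcal S$ with $\alpha=\alpha_0$, and $N>0$ at all those with $\alpha=-\alpha_0$.

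\medskip
\textsc{Step 3: a contradiction.} By Tietze's theorem there is a continuous function $\beta$ on $X\times\R$ that equals $\sgn N$ on $\mathcal S$. Let $\pi_0$ be the nearest point projection of $\R$ onto $[-\alpha_0,\alpha_0]$. The mapping
\[
(u,\alpha)\longmapsto\big(\mathcal F(u,\alpha),\ \pi_0(\alpha+\beta(u,\alpha))\big)
\]
is continuous and has relatively compact range. By Schauder's theorem it has a fixed point. This point belongs to $\mathcal S$, so $\beta=\pm1$ there. If $\beta=1$, then $\alpha=\alpha_0$ and hence $N<0$. If $\beta=-1$, then $\alpha=-\alpha_0$ and hence $N>0$. Both contradict $\beta=\sgn N$.
\end{proof}

\section{Proof of Propositions~\ref{exist} and~\ref{est}}\label{secprop}

Let $g$ be a test mapping. It extends harmonically across $t=0$ by odd reflection. Its Hopf differential
\begin{equation}\label{hopf}
Q=4g_\zeta\,\overline{g_{\bar\zeta}}=\abs{g_t}^2-\abs{g_\theta}^2-2i\re(g_t\,\overline{g_\theta})
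\end{equation}
is holomorphic and equals $1$ on $t=0$. Hence $Q\equiv1$. Constant real Hopf differentials are familiar from the theory of energy-minimal mappings of doubly connected domains~\cite{IKKO,IO}; there the target is prescribed, whereas we prescribe the argument of the boundary values.

The function $P=2g_\zeta$ is holomorphic, has no zeros on $\Cyl$, and $2g_{\bar\zeta}=1/\bar P$. Writing $P=e^{\sigma+i\tau}$ we get
\begin{equation}\label{frame}
g_t=\cosh\sigma\,e^{i\tau},\qquad g_\theta=i\sinh\sigma\,e^{i\tau},\qquad \sigma(0,\cdot)=0 .
\end{equation}

\begin{lemma}\label{struct}
For a test mapping, $P$ has winding number $n$, and $\sigma>0$ and $\abs g\ge t$ for $0<t\le T$. On $t=T$ we have $\abs g_t>0$ and $\sinh\sigma\ge T\varphi'$.
\end{lemma}

\begin{proof}
On $t=T$,
\begin{equation}\label{onT}
\sinh\sigma\cos(\tau-\varphi)=\im(g_\theta e^{-i\varphi})=\nu\varphi'>0,\qquad \abs g_t=\cosh\sigma\cos(\tau-\varphi).
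\end{equation}
So $\sigma$ and $\cos(\tau-\varphi)$ have one and the same strict sign along this circle. The maximum of $\abs g$ over $\Cyl$ is attained on $t=T$, and $\abs g_t\ge0$ at that point. Hence the sign is positive. It follows that $\abs g_t>0$ on $t=T$, that $P$ has winding number $n$, and, by the maximum principle, that $\sigma>0$ for $t>0$.

In particular $g$ solves~\eqref{belt} with $\omega=P^{-2}$. Since $g=te^{i\tau(0,\theta)}+O(t^3)$, it has winding number $n$ for small $t$, as well as for $t=T$. By the argument principle $g\ne0$ for $t>0$. As $g/t$ is smooth and nonzero near $t=0$, we can write
\[
g=re^{i\chi},\qquad \chi(T,\cdot)=\varphi,
\]
where $r$ and $\chi-n\theta$ belong to $\CC^1(\Cyl)$ and are smooth for $t<T$. With $\delta=\tau-\chi$, formulas~\eqref{frame} become
\begin{equation}\label{polar}
\begin{aligned}
r_t&=\cosh\sigma\cos\delta, &\qquad r\chi_t&=\cosh\sigma\sin\delta,\\
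r_\theta&=-\sinh\sigma\sin\delta, & r\chi_\theta&=\sinh\sigma\cos\delta .
\end{aligned}
\end{equation}
Suppose that $r-t$ attains its minimum over $\Cyl$ at a point with $t>0$. There $r_\theta=0$, so $\sin\delta=0$ and $\abs{r_t}=\cosh\sigma>1$. This is impossible at an interior minimum, where $r_t=1$, and at a minimum on $t=T$, where $0<r_t\le1$. Hence $r\ge t$. In particular $\nu\ge T$, and~\eqref{onT} gives $\sinh\sigma\ge T\varphi'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{est}]
We keep the notation of~\eqref{polar}. Define $w\ge0$ by $\sinh w=nr$, and put $u=w-nt$. For $t>0$ let
\[
x=\frac{\sinh\sigma}{\sinh w}>0,\qquad y=\frac{\cosh\sigma}{\cosh w}>0 .
\]
For the model mapping $n^{-1}\sinh(nt)e^{in\theta}$ one has $u=0$ and $x=y=1$. In general $u(0,\cdot)=0$ and $\av{\chi_\theta}=n$, and~\eqref{polar} yields
\[
u_t=n(y\cos\delta-1),\qquad \chi_\theta=nx\cos\delta,\qquad u_t\chi_\theta-u_\theta\chi_t=n^2x(y-\cos\delta).
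\]
For a function $\Phi$ of class $\CC^1$, integration by parts in $\theta$ therefore gives
\begin{equation}\label{deriv}
\frac{\mathrm d}{\mathrm dt}\av{\Phi(u)\chi_\theta}=n^2\av{\Phi'(u)\,x\,(y-\cos\delta)} .
\end{equation}

\medskip
\textsc{Step 1: $w$ and $\chi_\theta$ are positively correlated.} We claim that
\begin{equation}\label{corr}
\av{f(w)(\chi_\theta-n)}\ge0,\qquad 0<t\le T,
\end{equation}
for every nondecreasing $f\in\CC^1(0,\infty)$. Let $\Phi\in\CC^1(\R)$ be nondecreasing. By~\eqref{deriv} and the formula for $u_t$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\av{\Phi(u)(\chi_\theta-n)}&=n^2\av{\Phi'(u)\big[xy-(x+y)\cos\delta+1\big]}\\
&\ge n^2\av{\Phi'(u)(x-1)(y-1)}\ \ge\ 0,
\end{align*}
because both $x-1$ and $y-1$ have the sign of $\sigma-w$. The mean $\av{\Phi(u)(\chi_\theta-n)}$ vanishes at $t=0$, so it is nonnegative for all $t$. For a fixed $t>0$ the values of $w$ fill a compact interval in $(0,\infty)$, and we can choose $\Phi$ so that $\Phi(w-nt)=f(w)$ on that interval. This proves~\eqref{corr}.

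\medskip
\textsc{Step 2: proof of~\eqref{est1}.} Let $\Psi$ be either $\sinh$ or $\log\sinh$. We show that
\begin{equation}\label{psi}
\av{\Psi(w)\chi_\theta}\big|_{t=t_1}\ge n\,\Psi(nt_1),\qquad 0<t_1\le T .
\end{equation}
Put $\eta=\tanh^2w\in(0,1)$. Then $y^2=(1-\eta)+\eta x^2$, so $y\ge(1-\eta)+\eta x$ by convexity of the square. Consequently
\[
x(y-\cos\delta)\ge x(y-1)\ge\eta\,x(x-1)\ge\eta\,(x-1)\ge\frac\eta n(\chi_\theta-n).
\]
For $0<t<t_1$ apply~\eqref{deriv} with $\Phi(u)=\Psi(u+nt_1)=\Psi(w+a)$, where $a=n(t_1-t)>0$. We find
\[
\frac{\mathrm d}{\mathrm dt}\av{\Psi(u+nt_1)\chi_\theta}\ge n\av{f(w)(\chi_\theta-n)},\qquad f(w)=\Psi'(w+a)\tanh^2w .
\]
The function $f$ is increasing. This is obvious for $\Psi=\sinh$, and for $\Psi=\log\sinh$ we have
\[
\frac{f'(w)}{f(w)}=\frac4{\sinh2w}-\frac2{\sinh(2w+2a)}>0 .
\]
By~\eqref{corr}, the mean $\av{\Psi(u+nt_1)\chi_\theta}$ is nondecreasing on $[0,t_1]$. Its values at the two endpoints are the two sides of~\eqref{psi}.

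Inequality~\eqref{est1} is~\eqref{psi} with $\Psi=\log\sinh$ and $t_1=T$. The choice $\Psi=\sinh$ gives
\begin{equation}\label{radius}
\av{r\chi_\theta}\ge\sinh nt,\qquad 0<t\le T .
\end{equation}

\medskip
\textsc{Step 3: proof of~\eqref{est2}.} Since $g$ is harmonic, $\Delta r=r\abs{\nabla\chi}^2$. Put $\psi=\chi-n\theta$, so that $\abs{\nabla\chi}^2=\abs{\nabla\psi}^2+n\chi_\theta+n(\chi_\theta-n)$. We use $r\ge t$, \eqref{radius}, and~\eqref{corr} with $f=\sinh$ to obtain
\begin{align*}
\frac{\mathrm d^2}{\mathrm dt^2}\av r&=\av{r\abs{\nabla\psi}^2}+n\av{r\chi_\theta}+n\av{r(\chi_\theta-n)}\\
&\ge t\av{\abs{\nabla\psi}^2}+n\sinh nt .
\end{align*}
As $r_t=1$ on $t=0$, integration gives
\begin{equation}\label{almost}
\av{r_t(T,\cdot)}\ge\cosh nT+\int_0^Tt\av{\abs{\nabla\psi}^2}\dd t .
\end{equation}
Let $v(t)=\Var\psi(t,\cdot)$. Wirtinger's inequality gives $v\le\av{\psi_\theta^2}$, and therefore $v'\le v+\av{\psi_t^2}\le\av{\abs{\nabla\psi}^2}$. Hence $(t^2v)'\le(2+T)\,t\av{\abs{\nabla\psi}^2}$. The integral in~\eqref{almost} is thus at least $T^2v(T)/(T+2)$, which proves~\eqref{est2}.
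\end{proof}

It remains to construct the test mappings. We use the method of continuity.

\begin{proof}[Proof of Proposition~\ref{exist}]
For $0\le\lambda\le1$ consider the regular phase $\varphi_\lambda=(1-\lambda)n\theta+\lambda\varphi$, and put $F=F_\lambda=e^{i\varphi_\lambda}$. Let $H^1$ and $H^2$ be the Sobolev spaces of real $2\pi$-periodic functions with one and two square integrable derivatives; $\norm\cdot$ stands for the $L^2$ norm. Recall that $H^1$ is a Banach algebra. Given $\nu\in H^2$, put $f=\nu F$, and let $g$ be harmonic with $g(0,\cdot)=0$ and $g(T,\cdot)=f$. Since $\sum\abs{jf_j}<\infty$, we have $g\in\CC^1(\Cyl)$.

Call $(\lambda,\nu)$ a \emph{solution} if $g$ is a test mapping for $\varphi_\lambda$, that is, if $\nu>0$ and $\abs{Sf}\equiv1$. There is a solution with $\lambda=0$. We show that the set of $\lambda$ that admit a solution is closed and open in $[0,1]$.

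Two commutator bounds will be needed. If $M$ is a Fourier multiplier with symbol $\mu$, then the $j$th coefficient of $M(Fv)-FMv$ is
\[
\sum_m\big(\mu(j)-\mu(m)\big)F_{j-m}v_m ,
\]
and the coefficients of $F$ decay rapidly, uniformly in $\lambda$. For the multiplier $\abs D$ with symbol $\abs j$ we have $\abs{\mu(j)-\mu(m)}\le\abs{j-m}$, so this commutator is bounded in the $H^2$ norm. For the projections $\Pi_\pm$ onto positive and negative frequencies, $\mu(j)\ne\mu(m)$ implies $\abs m\le\abs{j-m}$, so
\begin{equation}\label{comm}
\norm{\Pi_\pm(F\nu'')-F\,\Pi_\pm\nu''}\le C\norm\nu .
\end{equation}
Here and below, constants depend only on $\varphi$ and $T$.

\begin{center}
\textsc{Closedness}
\end{center}

Let $(\lambda,\nu)$ be a solution. The derivatives $\varphi_\lambda'$ have a common positive lower bound, so Lemma~\ref{struct} gives $\abs P^{-2}\le k$ on $t=T$, with a constant $k<1$. On this circle
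\[
P=Lf-if',\qquad 1/\bar P=Lf+if',\qquad \abs{(1/\bar P)'}\le k\abs{P'}\ \text{ a.e.}
\]
The symbol of $L$ differs from $\abs j$ by an exponentially decaying sequence. Taking $L^2$ norms, we conclude that
\[
\norm{\Pi_-f''}\le k\norm{\Pi_+f''}+C\norm f .
\]
Since $\norm{f''-F\nu''}\le C\norm\nu_{H^1}$ and $\abs F=1$, it follows from~\eqref{comm} that
\[
\norm{\Pi_-\nu''}\le k\norm{\Pi_+\nu''}+C\norm\nu_{H^1}.
\]
But $\nu$ is real, so $\norm{\Pi_-\nu''}=\norm{\Pi_+\nu''}=\norm{\nu''}/\sqrt2$. Therefore
\begin{equation}\label{apriori}
\norm\nu_{H^2}\le C\norm\nu_{H^1}.
\end{equation}

Now let $(\lambda_j,\nu_j)$ be solutions with $\lambda_j\to\lambda$. Suppose that $\norm{\nu_j}_{H^1}\to\infty$ along a subsequence. By~\eqref{apriori}, a further subsequence of $\nu_j/\norm{\nu_j}_{H^1}$ converges in $H^1$ to some $\nu_*\ne0$. From $\abs{S(\nu_jF_{\lambda_j})}=1$ we get $S(\nu_*F_\lambda)=0$, which is impossible because $S$ is injective. Thus $\nu_j$ is bounded in $H^1$, and by~\eqref{apriori} in $H^2$. A subsequence converges uniformly to some $\nu\in H^2$, and $\abs{S(\nu F_\lambda)}=1$. Lemma~\ref{struct} gives $\nu_j\ge T$, so $\nu\ge T$. Hence $(\lambda,\nu)$ is a solution.

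\begin{center}
\textsc{Openness}
\end{center}

With $Q$ as in~\eqref{hopf}, define a smooth mapping $\mathcal N\colon[0,1]\times H^2\to H^1$ by
\[
\mathcal N(\lambda,\nu)=\av{\re Q(T,\cdot)}-\tfrac12\im Q(T,\cdot)=\av{\abs{Lf}^2-\abs{f'}^2}+\re\big(Lf\,\overline{f'}\big).
\]
We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $Q$ be continuous on $\Cyl$, holomorphic inside, and real on $t=0$. If $\av{\re Q(T,\cdot)}-\frac12\im Q(T,\cdot)$ is a constant $c$, then $Q\equiv c$.
\end{itemize}
Indeed, $\av Q$ does not depend on $t$ and is therefore real. So the constant $\im Q(T,\cdot)$ is zero, and $\im Q\equiv0$ by the maximum principle.

By $(*)$, a pair with $\nu>0$ is a solution if and only if $\mathcal N(\lambda,\nu)=1$. Positivity is an open condition in $H^2$. By the implicit function theorem, it suffices to prove that at a solution the derivative $\mathcal D=\partial_\nu\mathcal N\colon H^2\to H^1$ is invertible.

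\medskip
\textsc{$\mathcal D$ is a Fredholm operator of index zero.} Up to an operator of rank one,
\[
\mathcal D\dot\nu=\re\Big(L(\dot\nu F)\,\overline{f'}+Lf\,\overline{(\dot\nu F)'}\Big).
\]
The operators $\dot\nu\mapsto L(\dot\nu F)-F\abs D\dot\nu$ and $\dot\nu\mapsto\dot\nu F'$ are bounded in the $H^2$ norm, and hence compact when their values are measured in $H^1$. Also $\re(\bar Ff')=\nu'$ and $\abs D\dot\nu=\mathcal H\dot\nu'$, where $\mathcal H$ is the conjugation operator, with symbol $-i\sgn j$. So, modulo compact operators,
\[
\mathcal D\dot\nu=(a+\nu'\mathcal H)\,\dot\nu',\qquad a=\re(\bar FLf)=\abs g_t(T,\cdot)>0 .
\]
Both $a$ and $\nu'$ belong to $H^1$. The commutator of $\mathcal H$ with multiplication by an $H^1$ function is compact on $H^1$, since it has finite rank for trigonometric polynomials and these are dense. Moreover $\mathcal H^2=-\mathrm{Id}$ up to rank one. For $0\le s\le1$, the operator $(a^2+s^2\nu'^2)^{-1}(a-s\nu'\mathcal H)$ is therefore a two-sided inverse of $a+s\nu'\mathcal H$ modulo compact operators. This gives a path of Fredholm operators on $H^1$ from the invertible operator $a$ to $a+\nu'\mathcal H$. Differentiation $H^2\to H^1$ also has index zero, and the claim follows.

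\medskip
\textsc{$\mathcal D$ is injective.} Let $\mathcal D\dot\nu=0$, and let $\dot g$ be harmonic with boundary values $0$ and $\dot\nu F$. Applying $(*)$ to the corresponding variation of $Q$, we see that $G=\dot g$ satisfies
\begin{equation}\label{lin}
G_\zeta\,\overline{g_{\bar\zeta}}+g_\zeta\,\overline{G_{\bar\zeta}}=0 .
\end{equation}
This is equation~\eqref{belt} with $\omega=-P^{-2}$, and $G=ig$ satisfies it too. On $t=0$ it says that $\re(\dot g_t\,\overline{g_t})=0$. Hence $\dot g_t(0,\theta)=ip(\theta)e^{i\tau_0(\theta)}$, where $\tau_0=\tau(0,\cdot)$ and $p$ is smooth and real. For $\kappa\in\R$ put $G=\dot g-i\kappa g$ and $q=p-\kappa$. Then $G$ solves~\eqref{lin}, and
\[
G(0,\cdot)=0,\qquad G_t(0,\cdot)=iqe^{i\tau_0},\qquad G(T,\cdot)=(\dot\nu-i\kappa\nu)F .
\]

If $p$ is constant, take $\kappa=p$. Then $G$ has zero Cauchy data on $t=0$, so $G\equiv0$ and $\dot\nu=0$.

Suppose that $p$ is not constant. Choose for $\kappa$ a nonzero regular value that $p$ attains. Then $q$ has zeros, all of them simple. The imaginary part of $\dot\nu-i\kappa\nu$ does not vanish, so $G$ has winding number $n$ on $t=T$. Near $t=0$ the function $G$ is harmonic and odd in $t$, whence
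\[
G=it\,qe^{i\tau_0}-\frac{it^3}6\big(qe^{i\tau_0}\big)''+O(t^5).
\]
Thus $W=G/(ite^{i\tau_0})$ satisfies
\[
\re W+it^{-2}\im W=q-\frac i6\big(2q'\tau_0'+q\tau_0''\big)+O(t^2).
\]
By the Cauchy--Riemann equations and Hopf's boundary lemma, $\tau_0'=\sigma_t(0,\cdot)>0$. Looking at the zeros of $q$, we see that the limit curve on the right avoids the origin and is linearly homotopic to $q-iq'$ in $\C\setminus\{0\}$. The curve $q-iq'$ crosses the imaginary axis exactly at the zeros of $q$, each time counterclockwise, so its winding number is positive. Rescaling the imaginary part does not change winding numbers. Hence for small $t>0$ the winding number of $W$ is positive, and that of $G$ exceeds $n$. By the argument principle, $G$ would have a negative number of zeros between such a circle and $t=T$. This contradiction shows that $\mathcal D$ is injective, and so invertible.

Consequently a solution exists for $\lambda=1$, and the corresponding $g$ is a test mapping for $\varphi$.
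\end{proof}

\end{document}
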